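\documentclass[a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\im}{\operatorname{Im}}

\numberwithin{equation}{section}

\begin{document}

\title[The Minimal Euclidean Function]{The Minimal Euclidean Function\\
  of the Imaginary Quadratic Rings\\
  of Discriminant $-7$, $-8$ and $-11$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Minimal Euclidean function, Motzkin sets, imaginary quadratic
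  integers, Voronoi cells, limit shape, linear forms in logarithms}

\subjclass[2020]{11A05, 13F07, 11R11, 11J86}

\begin{abstract}
  Five imaginary quadratic rings of integers are Euclidean. Lenstra
  described the minimal Euclidean function of the Gaussian and of the
  Eisenstein integers in 1974; the other three rings have remained open.
  For these three rings we show that the Motzkin sets are asymptotically
  discs. This yields an asymptotic formula for their cardinalities and an
  exact formula for the minimal Euclidean function outside a set of density
  zero. We also show that no non-decreasing function of the norm is exact
  for all large elements. The proof combines the geometry of the Voronoi
  cell with a lower bound for a linear form in two logarithms.
\end{abstract}

\maketitle


\part{The Starting Point}


\section{Introduction}

Let $\cO$ be an integral domain. A function $f$ from $\cO\setminus\{0\}$ to
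the non-negative integers is \emph{Euclidean} if for all $x$, $y\in\cO$
with $x\neq0$ we can write
\begin{equation*}
  y=\lambda x+r
\end{equation*}
with $\lambda$, $r\in\cO$ and with $r=0$ or $f(r)<f(x)$. If there is such a
function, then the pointwise minimum~$\phi$ of all of them is Euclidean as
well, see Motzkin~\cite{Motzkin}. It is called the \emph{minimal Euclidean
function}, or the \emph{smallest algorithm}, of~$\cO$. For the rational
integers we have $\phi(x)=\lfloor\log_2\abs{x}\rfloor$.

The problem of finding~$\phi$ for the rings of integers of other number
fields goes back to Motzkin and to Samuel~\cite{Samuel}; see
Graves~\cite{Graves-elementary} for its history and
Lemmermeyer~\cite{Lemmermeyer-survey} for a survey of Euclidean number
fields. Suppose first that there are infinitely many units, and assume the
generalized Riemann hypothesis. Then every principal ring of integers is
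Euclidean, see Weinberger~\cite{Weinberger}, and $\phi$ can be read off from
the prime factorization, see Lenstra~\cite{Lenstra-Artin}. Apart from~$\Z$,
this leaves the rings of integers of $\Q(\sqrt{-d})$, which are Euclidean
exactly for $d\in\{1,2,3,7,11\}$.

Samuel counted the elements with small values of~$\phi$ in $\Z[i]$ and in
$\Z[\sqrt{-2}]$ and found these sets ``very irregular''
\cite[p.~290]{Samuel}. For $d=1$ and $d=3$ they were then determined by
Lenstra~\cite{Lenstra-lectures} in terms of digit expansions. For example,
in $\Z[i]$ we have $\phi(x)\le n$ if and only if $x$ is a sum
$\sum_{j=0}^n u_j(1+i)^j$ with digits $u_j\in\{0,\pm1,\pm i\}$.
Graves~\cite{Graves-formula,Graves-elementary,Graves-sizes} turned this into
an explicit formula, showed that these elements form a perforated octagon,
and counted them.

No description has been available for $d\in\{2,7,11\}$, compare
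Lemmermeyer~\cite[\S\,0]{Lemmermeyer-thesis} and
Graves~\cite{Graves-division}. If $N$ is the norm and $M$ the Euclidean
minimum of the field, then a covering argument gives
\begin{equation}\label{eq:crude}
  \phi(x)=\frac{\log N(x)}{\log(1/M)}+O(1).
\end{equation}
We regard this elementary estimate as known, compare
Lenstra~\cite{Lenstra-lectures}; it is contained in Lemma~\ref{lem:radii}.
It fixes the number of elements with $\phi(x)\le n$ only up to a bounded
factor, and it does not identify the values of~$\phi$.

The present article treats these three rings. We find the limit shape and
the asymptotic size of the sets $\{x:\phi(x)\le n\}$, and we determine
$\phi(x)$ exactly for almost all~$x$.


\section{Motzkin Sets, the Results and an Outline}
\label{sec:results}

From now on, $d\in\{2,7,11\}$ and $\cO\subseteq\C$ is the ring of integers of
$\Q(\sqrt{-d})$. We write $D$ for its discriminant and $N(x)=\abs{x}^2$. The
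Euclidean minimum $M$ is $\frac34$, $\frac47$ and $\frac9{11}$ for $d=2$,
$7$ and $11$, respectively.

\begin{definition}
  The \emph{Motzkin sets} of $\cO$ are $A_0=\{0,1,-1\}$ and
  \begin{equation*}
    A_{n+1}=\{0\}\cup\{x\in\cO\setminus\{0\}:
    \text{every residue class modulo $x$ meets $A_n$}\}.
  \end{equation*}
\end{definition}

These sets are finite, they form an increasing sequence, and $A_n=-A_n$.
By Motzkin~\cite{Motzkin}, $\phi(x)$ is the least $n$ with $x\in A_n$. Our
first result says that the Motzkin sets become round.

\begin{theorem}\label{thm:shape}
  There are constants $c\ge\sqrt2$, $\delta>0$ and $C>0$, depending only
  on~$d$, such that for all $n\ge1$ and $x\in\cO$
  \begin{align*}
    \abs{x}&<(c-Cn^{-\delta})M^{-n/2} &&\text{implies $x\in A_n$,}\\
    \abs{x}&>(c+Cn^{-\delta})M^{-n/2} &&\text{implies $x\notin A_n$.}
  \end{align*}
  In particular,
  \begin{equation*}
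    \#A_n=\frac{2\pi c^2}{\sqrt{\abs{D}}}\,M^{-n}\bigl(1+O(n^{-\delta})\bigr).
  \end{equation*}
  The constants $\delta$ and $C$ are effectively computable, and $c$ can be
  computed to any given precision.
\end{theorem}

In terms of~$\phi$, the bounded term in~\eqref{eq:crude} is thereby
resolved.

\begin{theorem}\label{thm:formula}
  With $c$ and $\delta$ as in Theorem~\ref{thm:shape}, set
  \begin{equation*}
    \ell(x)=\frac{\log\bigl(N(x)/c^2\bigr)}{\log(1/M)}.
  \end{equation*}
  \begin{enumerate}
  \item For every $x\in\cO$ with $N(x)\ge2$ we have
    \begin{equation*}
      \phi(x)=\bigl\lceil\ell(x)+O\bigl((\log N(x))^{-\delta}\bigr)\bigr\rceil.
    \end{equation*}
  \item For $T\ge2$, the equality $\phi(x)=\lceil\ell(x)\rceil$ holds for
    all but $O\bigl(T(\log T)^{-\delta}\bigr)$ nonzero $x\in\cO$ with
    $N(x)\le T$.
  \end{enumerate}
\end{theorem}

For a large exceptional element, the first part leaves two consecutive
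candidates for $\phi(x)$. We do not give a rule for choosing between them,
we have no closed form for~$c$, and we do not claim that our~$\delta$ is
best possible. Infinitely many exceptions are, however, unavoidable for any
formula of this type.

\begin{theorem}\label{thm:not-exact}
  There are pairs $x$, $y\in\cO$ with arbitrarily large $\abs{x}$ such that
  \begin{equation*}
    \abs{y}\ge\abs{x}+\tfrac1{60}\qquad\text{and}\qquad\phi(y)<\phi(x).
  \end{equation*}
  Hence no non-decreasing function of the norm agrees with $\phi$ outside a
  finite set.
\end{theorem}

The idea behind Theorem~\ref{thm:shape} is the following. Take an element
$x$ which is missing from $A_{n+1}$ although it is almost as short as
possible. Then a whole residue class modulo~$x$ is missing from~$A_n$, and
this class passes close to the vertices of the Voronoi cell of $x\cO$. So
one short missing element produces three or four short missing elements on
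the previous level, in directions which differ by fixed rotations. For
$d\in\{1,3\}$ these rotations have finite order. For our three rings they
do not, and repeating the step produces short missing elements in all
directions. On the other hand, an element of $A_{n+1}$ which is too long
forces a whole arc of the relevant circle to stay away from the missing
elements. Comparing the two facts shows that the inner and the outer radius
of $A_n$ are asymptotically equal.

Part~\ref{part:rotations} measures how quickly the rotations spread around
the circle; this is where linear forms in logarithms are needed. The Motzkin
sets are studied in Part~\ref{part:remainders}, and the three theorems are
proved in Section~\ref{sec:final}. The next two sections provide the
notation and the geometry.


\section{The Setting}
\label{sec:setting}

The following objects are fixed for the whole article. Constants implied by
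$O$ and $\ll$ depend only on~$d$ and are effectively computable.

\begin{itemize}
\item We have $\cO=\Z[\tau]$ with $\tau=\sqrt{-2}$ if $d=2$ and
  $\tau=\frac12(1+\sqrt{-d})$ otherwise. In the latter case we write
  $d=4q-1$, so $q\in\{2,3\}$.

\item Set $\mu=\sqrt M$. Note that $0.75<\mu<0.905$.

\item The \emph{Voronoi cell} of the lattice $\cO$ is
  \begin{equation*}
    V=\{z\in\C:\text{$\abs{z}\le\abs{z-\lambda}$ for all $\lambda\in\cO$}\}.
  \end{equation*}
  For $d=2$ it is the rectangle with vertices $\frac12(\pm1\pm\sqrt{-2})$.
  Otherwise it is the hexagon with vertices
  \begin{equation*}
    \pm\frac{iq}{\sqrt d}\qquad\text{and}\qquad
    \pm\frac12\pm\frac{i(2q-1)}{2\sqrt d},
  \end{equation*}
  see, for example, Heuberger and Krenn~\cite{Heuberger-Krenn}. Every vertex
  has absolute value~$\mu$, and hence distance~$\mu$ from~$\cO$. Distinct
  vertices are at least $\frac12$ apart.

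\item We single out a vertex $h$ and the set $S$ of vertices congruent to
  $h$ modulo~$\cO$, namely
  \begin{align*}
    h&=\tfrac12(1+\sqrt{-2}), & S&=\{h,\,h-1,\,h-\tau,\,h-1-\tau\}
    &&\text{if $d=2$,}\\
    h&=iq/\sqrt d, & S&=\{h,\,h-\tau,\,h+\bar\tau\}
    &&\text{otherwise.}
  \end{align*}
  The set of all vertices is $S\cup(-S)$, and we have $dh\in\cO$.

\item We attach \emph{weights} $p_s$ to the points $s\in S$. For $d=2$ all
  weights are~$\frac14$. Otherwise $p_h=(2q-1)/d$, and the other two weights
  are $q/d$. In all cases
  \begin{equation}\label{eq:weights}
    p_s\ge\tfrac14,\qquad\sum_{s\in S}p_s=1
    \qquad\text{and}\qquad\sum_{s\in S}p_ss=0.
  \end{equation}

\item Let $\T$ be the unit circle in $\C$, and set $u_s=s/\mu\in\T$. The
  \emph{averaging operator} $P$ acts on functions on $\T$ by
  \begin{equation*}
    (PF)(z)=\sum_{s\in S}p_sF(u_sz).
  \end{equation*}

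\item Set $\gamma=(h-\tau)/h\in\T$. Explicitly,
  $\gamma=-\frac13(1+2\sqrt{-2})$ if $d=2$ and $\gamma=\tau/\bar\tau$
  otherwise.
\end{itemize}

\begin{remark}\label{rem:gamma}
  The number $\gamma$ lies in $\Q(\sqrt{-d})$ and is not real. The only
  roots of unity in this field are $\pm1$, so $\gamma$ is not a root of
  unity.
\end{remark}


\section{Voronoi Cells}

We need two properties of~$V$. The first is that a point of $V$ which is
almost as far from~$0$ as possible is close to a vertex. We use the
identity
\begin{equation}\label{eq:variance}
  \rho^2-\Bigl\lvert\sum_jt_jv_j\Bigr\rvert^2
  =\sum_{j<k}t_jt_k\abs{v_j-v_k}^2,
\end{equation}
which holds for complex numbers $v_j$ of absolute value~$\rho$ and
non-negative $t_j$ with sum~$1$.

\begin{lemma}\label{lem:corner}
  For every $z\in V$ there is a vertex $v$ of $V$ with
  $\abs{z-v}\le24(\mu-\abs{z})$.
\end{lemma}

\begin{proof}
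  Write $z=\sum_jt_jv_j$ as a convex combination of the vertices, numbered
  so that $t_1\ge\frac16$. By~\eqref{eq:variance},
  \begin{equation*}
    2(\mu-\abs{z})\ge\mu^2-\abs{z}^2
    \ge\frac16\sum_kt_k\abs{v_1-v_k}^2
    \ge\frac1{12}\sum_kt_k\abs{v_1-v_k}
    \ge\frac1{12}\abs{v_1-z}.\qedhere
  \end{equation*}
\end{proof}

The discs of radius $\mu$ around the lattice points cover the plane. The
second property is that every smaller circle around~$0$ contains a point
which is covered only by the disc around~$0$, with some room to spare.

\begin{lemma}\label{lem:private}
  For every $t\in[0,\mu]$ there is a $z\in\C$ with $\abs{z}=t$ such that
  \begin{equation*}
    \abs{z-\lambda}\ge\mu+\tfrac1{10}(\mu-t)^2
    \qquad\text{for all $\lambda\in\cO\setminus\{0\}$.}
  \end{equation*}
\end{lemma}

\begin{proof}
  The claimed lower bound is less than $1$, and its square is at most
  $\mu^2+(\mu-t)^2$. So it suffices to achieve
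  \begin{equation}\label{eq:private}
    \abs{z-\lambda}^2\ge\min\{1,\mu^2+(\mu-t)^2\}.
  \end{equation}

  Let $d\in\{7,11\}$. Then $h=i\mu$, and we take $z=it$. If
  $\im\lambda\le0$, then $\abs{z-\lambda}\ge\abs{\lambda}\ge1$. Otherwise
  $\im\lambda\ge\sqrt d/2>\mu$, and therefore
  \begin{equation*}
    \abs{z-\lambda}^2\ge\abs{h-\lambda}^2+(\mu-t)^2\ge\mu^2+(\mu-t)^2.
  \end{equation*}

  Let $d=2$. We choose $z$ in the part of $V$ lying in the closed first
  quadrant. For such $z$ we have $\abs{z-\lambda}\ge\abs{z-1}$ if $\lambda$
  has nonzero real part, and $\abs{z-\lambda}\ge\abs{z-\tau}$ for the other
  nonzero~$\lambda$. Hence only $\lambda\in\{1,\tau\}$ has to be checked. If
  $t\le\sqrt2/4$, we take $z=it$, and both distances are at least~$1$.
  Otherwise we take a point $z$ with $\abs{z}=t$ on the segment from
  $i\sqrt2/4$ to~$h$. This segment is perpendicular to the segment from $1$
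  to~$\tau$, whose midpoint is~$h$. Thus
  \begin{equation*}
    \abs{z-1}^2=\abs{z-\tau}^2=\mu^2+\abs{z-h}^2\ge\mu^2+(\mu-t)^2,
  \end{equation*}
  and~\eqref{eq:private} follows.
\end{proof}


\part{The Part with the Rotations}
\label{part:rotations}


\section{Overview}

We call $F\colon\T\to[0,3]$ \emph{admissible} if
$\abs{F(z)-F(z')}\le\abs{z-z'}$ for all $z$, $z'\in\T$. The aim of this part
is the following statement: an admissible function is small everywhere as
soon as a long average of it is small at one point.

\begin{proposition}\label{pro:spread}
  There is an effectively computable $\beta\in(0,1]$ such that
  \begin{equation*}
    \bigl(\max F\bigr)^2\ll(P^mF)(z_0)+m^{-\beta}
  \end{equation*}
  for all admissible $F$, all integers $m\ge1$ and all $z_0\in\T$.
\end{proposition}

The operator $P$ describes a random walk on the circle. We treat it by the
usual Fourier method, see Su~\cite{Su} for walks generated by an irrational
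rotation. The Diophantine input is a lower bound for $\abs{\gamma^k-1}$,
which we derive first.


\section{A Linear Form in Two Logarithms}

We use the following special case of the bounds by Baker and
W\"ustholz~\cite{Baker-Wuestholz} and by Matveev~\cite{Matveev}.

\begin{theorem}\label{thm:baker}
  Let $\alpha_1$ and $\alpha_2$ be nonzero algebraic numbers with fixed
  determinations of their logarithms. There is an effectively computable
  $\kappa_0>0$ with the following property. If $k_1$, $k_2\in\Z$ and
  $B\ge\max\{\abs{k_1},\abs{k_2},2\}$, then
  $\Lambda=k_1\log\alpha_1+k_2\log\alpha_2$ satisfies $\Lambda=0$ or
  $\abs{\Lambda}\ge B^{-\kappa_0}$.
\end{theorem}

\begin{lemma}\label{lem:gamma}
  There is an effectively computable $\kappa\ge1$ such that
  $\abs{\gamma^k-1}\ge(2\abs{k})^{-\kappa}$ for all integers $k\ne0$.
\end{lemma}

For $d\in\{7,11\}$ the linear form in the proof is one of those which Krenn
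and Ziegler~\cite{Krenn-Ziegler} used to find lattice points near the
boundary of $\tau^kV$.

\begin{proof}[Proof of Lemma~\ref{lem:gamma}]
  We may assume $k>0$. Take $\log\gamma=i\theta$ with $\abs{\theta}<\pi$,
  and $\log(-1)=i\pi$. Choose $j\in\Z$ such that
  $\Lambda=k\log\gamma-2j\log(-1)$ has absolute value at most~$\pi$. Then
  $\abs{2j}\le2k$, and $\Lambda\ne0$ by Remark~\ref{rem:gamma}.
  Theorem~\ref{thm:baker} gives
  \begin{equation*}
    \abs{\gamma^k-1}\ge\tfrac2\pi\abs{\Lambda}\ge(2k)^{-\kappa_0-1}.\qedhere
  \end{equation*}
\end{proof}


\section{Averaging over the Rotations}

We now compare $P^mF$ with the mean value
$I(F)=\frac1{2\pi}\int_0^{2\pi}F(e^{i\theta})\,d\theta$.

\begin{lemma}\label{lem:mixing}
  Set $\beta=1/(8\kappa)$. For admissible $F$, for $m\ge1$ and for
  $z\in\T$ we have
  \begin{equation*}
    \abs{(P^mF)(z)-I(F)}\ll m^{-\beta}.
  \end{equation*}
\end{lemma}

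\begin{proof}
  The function $\theta\mapsto F(e^{i\theta})$ has Lipschitz constant at
  most~$1$. By Parseval's identity its Fourier coefficients satisfy
  $\sum_kk^2\abs{\hat F(k)}^2\le1$. In particular, its Fourier series
  converges absolutely.

  The operator $P$ multiplies the function $z^k$ by
  $\chi(k)=\sum_sp_su_s^k$. We apply~\eqref{eq:variance} and keep only the
  term belonging to the pair $h$, $h-\tau$. Together
  with~\eqref{eq:weights} and Lemma~\ref{lem:gamma}, this gives
  \begin{equation*}
    \abs{\chi(k)}^2\le1-\tfrac1{16}\abs{\gamma^k-1}^2
    \le\exp\bigl(-\tfrac1{16}(2\abs{k})^{-2\kappa}\bigr)
    \qquad\text{for $k\ne0$.}
  \end{equation*}
  By the Cauchy--Schwarz inequality,
  \begin{equation*}
    \abs{(P^mF)(z)-I(F)}^2
    \le\Bigl(\sum_{k\ne0}\abs{\hat F(k)}\,\abs{\chi(k)}^m\Bigr)^2
    \le\sum_{k\ne0}\frac{\abs{\chi(k)}^{2m}}{k^2}.
  \end{equation*}
  The terms with $2\abs{k}\le m^{1/(4\kappa)}$ contribute
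  $O\bigl(\exp(-\sqrt m/16)\bigr)$, and the remaining ones contribute
  $O\bigl(m^{-1/(4\kappa)}\bigr)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:spread}]
  Let $H=\max F\le3$. Then $F\ge H/2$ on the arc of length~$H$ centred at a
  point where the maximum is attained. As $F$ is non-negative,
  $I(F)\ge H^2/(4\pi)$. Now apply Lemma~\ref{lem:mixing}.
\end{proof}


\part{The Part with the Remainders}
\label{part:remainders}


\section{Overview}

We measure the Motzkin sets by their \emph{inner} and \emph{outer radii}
\begin{equation*}
  r_n=\min\{\abs{x}:x\in\cO\setminus A_n\}
  \qquad\text{and}\qquad
  R_n=\max\{\abs{x}:x\in A_n\}.
\end{equation*}
It is convenient to rescale, so we set
\begin{equation*}
  a_n=\mu^nr_n,\qquad
  b_n=\mu^n\Bigl(R_n+\frac{\mu}{1-\mu}\Bigr),\qquad
  \omega_n=b_n-a_n
\end{equation*}
and $E_n=\mu^n(\cO\setminus A_n)$. The elements of $E_n$ are called
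\emph{missing points} of level~$n$. Their least absolute value is~$a_n$.
Theorems~\ref{thm:shape} and~\ref{thm:formula} will follow from this
proposition.

\begin{proposition}\label{pro:main}
  With $\delta=\beta/12$ we have $\omega_n\ll(n+1)^{-\delta}$ for all
  $n\ge0$.
\end{proposition}

Section~\ref{sec:radii} shows that the intervals $[a_n,b_n]$ are nested.
Consequently there are long ranges of levels on which both endpoints hardly
move. In Sections~\ref{sec:missing} and~\ref{sec:directions} we show that
an almost constant $a_n$ gives missing points near every point of the circle
of radius~$a_n$. In Section~\ref{sec:forced} we show that this, together
with an almost constant~$b_n$, makes $\omega_n$ small.
Section~\ref{sec:not-disc} prepares the proof of
Theorem~\ref{thm:not-exact}.


\section{Inner and Outer Radii}
\label{sec:radii}

\begin{lemma}\label{lem:radii}
  For all $n\ge0$ we have
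  \begin{equation*}
    \sqrt2\le a_n\le a_{n+1}\le b_{n+1}\le b_n\le11.
  \end{equation*}
\end{lemma}

\begin{proof}
  We have $a_0\ge\sqrt2$ and $b_0=1/(1-\mu)<11$. The rational integer
  $\lfloor R_n\rfloor+1$ is not in~$A_n$, so $r_n\le R_n+1$. Since
  $\mu/(1-\mu)\ge1$, this gives $a_n\le b_n$.

  Take $x\in\cO\setminus A_{n+1}$ with $\abs{x}=r_{n+1}$. Some residue class
  modulo~$x$ is disjoint from~$A_n$, and this class has an element in~$xV$.
  Hence $r_n\le\mu r_{n+1}$, which means $a_n\le a_{n+1}$.

  Take $x\in A_{n+1}$ with $\abs{x}=R_{n+1}$, and choose $y\in\cO$ with
  $\abs{y-hx}\le\mu$. For some $\lambda\in\cO$ we have
  $y-\lambda x\in A_n$. Therefore
  \begin{equation*}
    R_n\ge\abs{h-\lambda}\,\abs{x}-\mu\ge\mu R_{n+1}-\mu,
  \end{equation*}
  which is equivalent to $b_{n+1}\le b_n$.
\end{proof}


\section{Missing Residue Classes}
\label{sec:missing}

The next lemma passes from one missing element to several missing elements
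on the level below.

\begin{lemma}\label{lem:children}
  Let $x\in\cO\setminus A_{n+1}$. Then there is a $w\in\C$ with
  \begin{equation*}
    \abs{w}\le24(\mu\abs{x}-r_n)
  \end{equation*}
  such that $w+sx\in\cO\setminus A_n$ for all $s\in S$.
\end{lemma}

\begin{proof}
  There is a class $y+x\cO$ with $y\in\cO\cap xV$ which is disjoint
  from~$A_n$. In particular, $\abs{y}\ge r_n$. Lemma~\ref{lem:corner},
  applied to $y/x$, gives a vertex $v$ with
  \begin{equation*}
    \abs{y-vx}\le24(\mu\abs{x}-\abs{y})\le24(\mu\abs{x}-r_n).
  \end{equation*}
  Since $A_n=-A_n$, we may replace $(y,v)$ by $(-y,-v)$, and so we may assume
  $v\in S$. Set $w=y-vx$. Then $w+sx=y+(s-v)x$ lies in $y+x\cO$ for every
  $s\in S$.
\end{proof}

After rescaling, the lemma reads as follows: for every $X\in E_{k+1}$ there
is a $W\in\C$ with
\begin{equation}\label{eq:children}
  \abs{W}\le24(\abs{X}-a_k)
  \qquad\text{and}\qquad
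  W+u_sX\in E_k\quad\text{for all $s\in S$.}
\end{equation}


\section{Missing Points in All Directions}
\label{sec:directions}

We want to iterate~\eqref{eq:children}. In a single step, the excess of an
individual point over the inner radius may be multiplied by a constant,
which would lead to an exponential loss. On average, however, the shift $W$
cancels to first order because of~\eqref{eq:weights}. This makes the
following polynomial estimate possible.

\begin{proposition}\label{pro:dense}
  Let $n\ge0$ and $m\ge1$, and suppose that
  $\varepsilon=a_{n+m}-a_n$ is at most $1/m$. Then for every $\zeta\in\C$
  with $\abs{\zeta}=a_n$ there is an $X\in E_n$ with
  \begin{equation*}
    \abs{X-\zeta}\ll\bigl(m\varepsilon+m^{-\beta}\bigr)^{1/2}.
  \end{equation*}
\end{proposition}

\begin{proof}
  For $n\le k\le n+m$ and $z\in\T$ define
  \begin{equation*}
    F_k(z)=\min_{X\in E_k}
    \Bigl(m(\abs{X}-a_n)+\Bigl\lvert\frac{X}{\abs{X}}-z\Bigr\rvert\Bigr).
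  \end{equation*}
  The minimum exists since $E_k$ is a non-empty subset of a lattice and
  does not contain~$0$. The least absolute value in $E_k$ is
  $a_k\in[a_n,a_n+\varepsilon]$. Hence $0\le F_k\le m\varepsilon+2\le3$, and
  $F_k$ is admissible.

  We claim that
  \begin{equation}\label{eq:step}
    PF_k\le\Bigl(1+\frac{912}{m}\Bigr)F_{k+1}
    \qquad\text{for $n\le k<n+m$.}
  \end{equation}
  Fix $z\in\T$, let $X\in E_{k+1}$ attain the minimum in $F_{k+1}(z)$, and
  set $\Delta=\abs{X}-a_n$. Then $0\le m\Delta\le F_{k+1}(z)\le3$. Choose
  $W$ as in~\eqref{eq:children}, so that $\abs{W}\le24\Delta$, and set
  $Y_s=W+u_sX\in E_k$. By~\eqref{eq:weights} we have
  \begin{equation*}
    \sum_{s\in S}p_s\abs{Y_s}^2=\abs{X}^2+\abs{W}^2.
  \end{equation*}
  Using the Cauchy--Schwarz inequality and $\abs{X}\ge1$, we obtain
  \begin{equation*}
    \sum_{s\in S}p_s\abs{Y_s}
    \le\abs{X}+\tfrac12\abs{W}^2
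    \le\abs{X}+288\Delta^2
    \le\abs{X}+\frac{864\Delta}{m}.
  \end{equation*}
  For the directions we have
  \begin{equation*}
    \Bigl\lvert\frac{Y_s}{\abs{Y_s}}-u_s\frac{X}{\abs{X}}\Bigr\rvert
    \le\frac{2\abs{W}}{\abs{X}}\le48\Delta.
  \end{equation*}
  We use $Y_s$ as a candidate in the minimum defining $F_k(u_sz)$ and
  average over~$s$. The result is
  \begin{equation*}
    (PF_k)(z)\le m\Delta+864\Delta
    +\Bigl\lvert\frac{X}{\abs{X}}-z\Bigr\rvert+48\Delta
    =F_{k+1}(z)+912\Delta.
  \end{equation*}
  As $\Delta\le F_{k+1}(z)/m$, this proves~\eqref{eq:step}.

  The operator $P$ is linear and preserves inequalities, so
  \eqref{eq:step} yields $P^mF_n\le e^{912}F_{n+m}$. Let $z_0$ be the
  direction of a shortest element of $E_{n+m}$. Then
  $F_{n+m}(z_0)\le m\varepsilon$, and Proposition~\ref{pro:spread} shows
  \begin{equation*}
    \max F_n\ll\bigl(m\varepsilon+m^{-\beta}\bigr)^{1/2}.
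  \end{equation*}
  Finally, write $\zeta=a_nz$ and let $X\in E_n$ attain the minimum in
  $F_n(z)$. Then
  \begin{equation*}
    \abs{X-\zeta}\le(\abs{X}-a_n)
    +a_n\Bigl\lvert\frac{X}{\abs{X}}-z\Bigr\rvert\le11F_n(z).\qedhere
  \end{equation*}
\end{proof}


\section{Forced Remainders}
\label{sec:forced}

We turn to the outer radius. If $x\in A_{n+1}$ and all elements but one of
a residue class modulo~$x$ are longer than~$R_n$, then the remaining element
has to lie in~$A_n$. Lemma~\ref{lem:private} supplies such classes.

\begin{proposition}\label{pro:forced}
  Let $n\ge0$ and $\xi\ge0$. Suppose that every $\zeta\in\C$ with
  $\abs{\zeta}=a_n$ has distance at most $\xi$ from~$E_n$. Then
  \begin{equation*}
    \omega_n^2\ll\xi+(b_n-b_{n+1})+\mu^n.
  \end{equation*}
\end{proposition}

\begin{proof}
  Take $x\in A_{n+1}$ with $\abs{x}=R_{n+1}$. Set $\rho=\mu^{n+1}\abs{x}$ and
  $g=b_n-\rho$. Then $0\le g\le11$ and
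  \begin{equation*}
    g=b_n-b_{n+1}+\frac{\mu^{n+2}}{1-\mu},
  \end{equation*}
  so it suffices to show $\omega_n^2\ll\xi+g$. If $\rho\le a_n$, then
  $\omega_n\le g$ and we are done.

  Assume $\rho>a_n$, and let $z$ be the point given by
  Lemma~\ref{lem:private} for $t=\mu a_n/\rho$. Then $\mu^nzx$ has absolute
  value~$a_n$. By assumption there is a $y\in\cO\setminus A_n$ with
  $\mu^n\abs{y-zx}\le\xi$. Since $x\in A_{n+1}$, we have
  $y-\lambda x\in A_n$ for some $\lambda\in\cO$, and $\lambda\ne0$ because
  $y\notin A_n$. With $\mu-t=\mu(\rho-a_n)/\rho$ we get
  \begin{equation*}
    b_n\ge\mu^n\abs{y-\lambda x}
    \ge\frac{\rho}{\mu}\abs{z-\lambda}-\xi
    \ge\rho+\frac{\mu(\rho-a_n)^2}{10\rho}-\xi.
  \end{equation*}
  As $\rho\le11$, it follows that $(\rho-a_n)^2\ll\xi+g$. The claim now
  follows from $\omega_n=g+(\rho-a_n)$ and $g^2\le11g$.
\end{proof}


\section{Not Exactly a Disc}
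\label{sec:not-disc}

Whether the vertices of $xV$ are lattice points depends on $x$ modulo~$d$.
This shifts the threshold for membership in $A_{n+1}$ by a constant. To
exploit it, we need lattice points in thin annuli.

\begin{lemma}\label{lem:annulus}
  Let $j\in\{0,1\}$ and $t>d$. There is an $x\in j+d\cO$ with
  $t<\abs{x}\le t+O(t^{-1/2})$.
\end{lemma}

\begin{proof}
  Choose a rational integer $k\equiv j\pmod d$ with $t-d\le k<t$. Let $l$ be
  the least positive integer with $k^2+d^3l^2>t^2$, and set
  $x=k+ld\sqrt{-d}$. From $t^2-k^2\le2dt$ we get $l\ll\sqrt t$. By
  minimality, $t^2<\abs{x}^2\le t^2+d^3(2l-1)$.
\end{proof}

\begin{proposition}\label{pro:not-disc}
  For every sufficiently large $n$ there is a $k\in\{n,n+1\}$ with
  $R_k-r_k\ge\frac1{60}$.
\end{proposition}

\begin{proof}
  By Lemma~\ref{lem:radii}, both radii tend to infinity with~$n$.

  Let $x\in d\cO$ with $\mu\abs{x}>R_n$. Then $hx\in\cO$, and every element
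  of $hx+x\cO$ has absolute value at least $\mu\abs{x}$. This class is
  disjoint from $A_n$, so $x\notin A_{n+1}$. Lemma~\ref{lem:annulus} gives
  \begin{equation*}
    r_{n+1}\le\frac{R_n}{\mu}+o(1).
  \end{equation*}

  Now let $x\in1+d\cO$ with $x\notin A_{n+1}$, and take $w$ from
  Lemma~\ref{lem:children}. Both $w+hx$ and $hx-h$ lie in~$\cO$. Hence
  $w+h\in\cO$, and thus $\abs{w}\ge\mu$. It follows that
  $\abs{x}\ge r_n/\mu+\frac1{24}$. All shorter elements of $1+d\cO$
  therefore belong to $A_{n+1}$, and Lemma~\ref{lem:annulus} gives
  \begin{equation*}
    R_{n+1}\ge\frac{r_n}{\mu}+\frac1{24}-o(1).
  \end{equation*}

  Subtracting the two estimates, we obtain
  \begin{equation*}
    (R_{n+1}-r_{n+1})+\frac{R_n-r_n}{\mu}\ge\frac1{24}-o(1).
  \end{equation*}
  Since $(1+1/\mu)/60<1/24$, the proposition follows.
\end{proof}


\section{Putting the Pieces Together}
\label{sec:final}

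We first prove the main estimate and then deduce the theorems of
Section~\ref{sec:results}.

\begin{proof}[Proof of Proposition~\ref{pro:main}]
  By Lemma~\ref{lem:radii}, the sequence $\omega_n$ is non-increasing and
  lies in $[0,11]$. Let $m\ge11$ be an integer, and cut the range from $m^3$
  to $2m^3$ into $m^2$ pieces of length~$m$. One of these pieces gives an
  $n$ with $m^3\le n<2m^3$ and
  \begin{equation*}
    \omega_n-\omega_{n+m}\le\frac{11}{m^2}\le\frac1m.
  \end{equation*}
  As the intervals $[a_k,b_k]$ are nested, both $a_{n+m}-a_n$ and
  $b_n-b_{n+1}$ are at most $11/m^2$.

  Proposition~\ref{pro:dense} shows that the assumption of
  Proposition~\ref{pro:forced} holds with
  $\xi\ll(m^{-1}+m^{-\beta})^{1/2}\ll m^{-\beta/2}$. Therefore
  \begin{equation*}
    \omega_{2m^3}^2\le\omega_n^2
    \ll m^{-\beta/2}+m^{-2}+\mu^{m^3}\ll m^{-\beta/2}.
  \end{equation*}
  For an arbitrary large index $k$, take the largest $m$ with $2m^3\le k$.
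  Then $\omega_k\le\omega_{2m^3}\ll k^{-\beta/12}$. For the remaining
  indices we use $\omega_k\le11$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
  By Proposition~\ref{pro:main}, the nested intervals $[a_n,b_n]$ shrink to a
  point~$c$. We have $c\ge\sqrt2$, and both endpoints are within
  $O(n^{-\delta})$ of~$c$. By the definition of the radii,
  \begin{equation}\label{eq:sandwich}
    \{x\in\cO:\abs{x}<a_n\mu^{-n}\}\subseteq A_n\subseteq
    \{x\in\cO:\abs{x}\le b_n\mu^{-n}\},
  \end{equation}
  which proves the two implications. A disc of radius $t\ge1$ contains
  $2\pi t^2/\sqrt{\abs{D}}+O(t)$ points of~$\cO$, and this gives the formula
  for~$\#A_n$.

  Finally, $A_n$ can be found by a finite search, because its nonzero
  elements have norm at most $\#A_{n-1}$. So the intervals $[a_n,b_n]$, which
  enclose~$c$, can be computed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
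  Note that $\ell(x)=\log(\abs{x}/c)/\log(1/\mu)$. Let $N(x)\ge2$ and
  $n=\phi(x)$. Then $n\ge1$ and $x\in A_n\setminus A_{n-1}$, so
  \eqref{eq:sandwich} gives
  \begin{equation*}
    a_{n-1}\mu^{-(n-1)}\le\abs{x}\le b_n\mu^{-n}.
  \end{equation*}
  Taking logarithms and using Proposition~\ref{pro:main}, we obtain
  \begin{equation*}
    n-1-O(n^{-\delta})\le\ell(x)\le n+O(n^{-\delta}).
  \end{equation*}
  Since $\log N(x)\ll n$, the first part follows.

  For the second part, let $B_j=\{x\in\cO:\abs{x}\le c\mu^{-j}\}$. For
  $j\ge1$, the symmetric difference of $A_j$ and $B_j$ lies in the annulus
  $a_j\le\mu^j\abs{x}\le b_j$. Hence it has $O(M^{-j}j^{-\delta})$ elements.
  Suppose that $k=\lceil\ell(x)\rceil$ is at least~$2$, which excludes only
  finitely many~$x$. Then $x\in B_k\setminus B_{k-1}$. If $\phi(x)>k$, then
  $x\in B_k\setminus A_k$, and if $\phi(x)<k$, then
  $x\in A_{k-1}\setminus B_{k-1}$. Summing over all
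  $j\le\log T/\log(1/M)+1$ gives $O\bigl(T(\log T)^{-\delta}\bigr)$
  exceptions of norm at most~$T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:not-exact}]
  By Proposition~\ref{pro:not-disc}, there are arbitrarily large $k$ with
  $R_k\ge r_k+\frac1{60}$. For such a $k$, take $x\in\cO\setminus A_k$ with
  $\abs{x}=r_k$ and $y\in A_k$ with $\abs{y}=R_k$. Then
  $\phi(y)\le k<\phi(x)$, and $r_k$ tends to infinity with~$k$.
\end{proof}


\end{document}
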